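\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\theorembodyfont{\upshape}
\newtheorem{defn}[prop]{Definition}
\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
            {\nolinebreak $\Box$ \end{trivlist}}

\renewcommand{\tilde}{\widetilde}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\com}{{\scriptscriptstyle\bullet}}
\newcommand{\Gg}{{\mathfrak g}}
\newcommand{\Ii}{{\mathfrak i}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\gm}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{{\mathcal I}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\EE}{{\mathcal E}}

\title{Vanishing theorems and secondary classes\\
for the Chern-Weil map over groupoids}
\author{Claude}
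\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We refine the Chern-Weil map of Laurent-Gengoux, Tu and Xu for principal bundles over an arbitrary Lie groupoid. The map kills every polynomial whose order along the isotropy, in the sense of a growth condition, exceeds the codimension of the orbits. This bound is optimal. The map also extends to the cohomology of a truncated Weil algebra, which yields secondary classes without any regularity or properness assumption.

If the order is measured pointwise instead, Bott's vanishing theorem fails. For groupoids whose orbits have codimension at most $q$ and whose orbit-dimension strata are locally subanalytic, we find its exact replacement: a product of $\lfloor (q+2)^2/4\rfloor$ invariant polynomials vanishing on the isotropy has zero class, and this number cannot be lowered for any $q$.
\end{abstract}

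{\small \tableofcontents}

\section{Introduction}

Principal bundles over Lie groupoids include foliated bundles, equivariant bundles and bundles over orbifolds. Their Chern-Weil theory is due to Laurent-Gengoux, Tu and Xu \cite{LTX}. Let $\pi:P\to M$ be a principal $G$-bundle over a Lie groupoid $\gm\toto M$. A \emph{pseudo-connection} is a connection form $\theta$ on $P\to M$, with no condition relating it to $\gm$. The main theorem of \cite{LTX} assigns to $\theta$ and to $f\in S(\Gg^*)^G$ a cocycle $z_\theta(f)$ in the de Rham double complex of $\gm$. It shows that this cocycle is determined by the total pseudo-curvature of $\theta$, and that it induces a natural algebra homomorphism
\[ w_P:S(\Gg^*)^G\to H^*_{dR}(\gm_\com) \]
independent of $\theta$.

Much more is known at two extremes. For \'etale groupoids of dimension $q$, Crainic and Moerdijk \cite{CM} showed that $w_P$ kills the polynomials of degree $>q$ and extends to the cohomology of the truncated Weil algebra. This is the groupoid form of the theorems of Bott \cite{Bott} and Kamber-Tondeur \cite{KT}. For actions of compact groups, Quillen's work \cite{Quillen} detects equivariant classes, up to nilpotents, on the isotropy groups. There are versions of Bott's theorem for regular Lie algebroids and Lie pairs \cite{Kub,Jotz}, where ranks are constant, and for singular Haefliger structures \cite{MM}, which are pulled back from an \'etale groupoid. For a singular holomorphic foliation one applies it off the singular set and obtains residues \cite{BB}. Other recent developments of Chern-Weil theory for groupoids \cite{BCKN,AMS} assume a connection on the groupoid itself.

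The purpose of this paper is to refine $w_P$ in the same way for an arbitrary Lie groupoid, where the dimension of the orbits may jump. Let $A$ be the Lie algebroid of $\gm$, let $q(x)$ be the codimension of the orbit through $x\in M$, and put $q=\max q(x)$. Elements $\xi\in\Gg$ and $a\in A$ generate tangent vectors $\xi_P$ and $a_P$ to $P$. The image of the isotropy Lie algebra at $p\in P$ is
\[ \Ii_p=\{\xi\in\Gg \mid \xi_P(p)=a_P(p)\ \mbox{for some } a\in A_{\pi(p)}\}. \]
We say that a polynomial $f\in S(\Gg^*)$ has \emph{order at least $m$ at $p$}, for a real number $m>0$, if there is a constant $C$ with
\begin{equation}\label{eq:order}
|f(\xi)|\le C\,|\xi_P(p')-a_P(p')|^m \qquad (p' \mbox{ near } p,\ \ |\xi|\le 1,\ \ |a|\le1).
\end{equation}
Let $\JJ_P$ be the ideal of those polynomials which, at each $p$, have order at least $m$ for some $m>q(\pi(p))$. We prove

\vskip.2in
\noindent{\bf Theorem A.} {\it Let $P$ be any principal $G$-bundle over any Lie groupoid.
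\begin{enumerate}
\item There are pseudo-connections $\theta_\eps$, $0<\eps\le 1$, such that $z_{\theta_\eps}(f)\to0$ locally uniformly as $\eps\to0$, for every invariant $f\in\JJ_P$. Hence $w_P$ factors through $S(\Gg^*)^G/\JJ_P^G$.
\item For every $q\ge1$, the inequality $m>q(\pi(p))$ cannot be weakened to $m\ge q(\pi(p))$.
\end{enumerate}}
\vskip.2in

For an \'etale groupoid, $\JJ_P$ is the ideal generated by the polynomials of degree $q+1$. For a regular or a proper groupoid, it contains every polynomial vanishing to order $q+1$ on $\bigcup_p\Ii_p$. The theorem leads to new classes. Put $W_P=\wedge\Gg^*\otimes S(\Gg^*)/\JJ_P$, a quotient of the Weil algebra.

\vskip.2in
\noindent{\bf Theorem B.} {\it Let $G$ have finitely many components and let $K\subset G$ be a maximal compact subgroup. For every Lie groupoid $\gm$ and every $P$, the Chern-Weil map factors as
\[ S(\Gg^*)^G\longrightarrow H^*(W_P^{K\mbox{\scriptsize -basic}})\stackrel{\tilde w_P}{\longrightarrow} H^*_{dR}(\gm_\com), \]
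where $\tilde w_P$ is a canonical, Morita invariant algebra homomorphism.}
\vskip.2in

A version for arbitrary $G$ is given in Theorem \ref{th:secondary}.

One would like to replace (\ref{eq:order}) by a pointwise condition. Let $\II_P\subset S(\Gg^*)^G$ be the ideal of invariant polynomials vanishing on every $\Ii_p$. The obvious form of Bott's theorem would be $w_P(\II_P^{\,q+1})=0$. This is false for every $q\ge 2$, and the correct exponent is quadratic. Call $\gm$ \emph{tame} if every point of $M$ has a smooth chart in which the level sets of $x\mapsto q(x)$ are subanalytic. Real analytic, regular and proper groupoids are tame. Set
\[ N(q)=\lfloor (q+2)^2/4\rfloor, \qquad\mbox{so that } N(0),N(1),\ldots=1,2,4,6,9,12,\ldots \]

\vskip.2in
\noindent{\bf Theorem C.} {\it If $\gm$ is tame, then $w_P\big(\II_P^{\,N(q)}\big)=0$.}
\vskip.2in

\noindent{\bf Theorem D.} {\it For every $q$ there is a tame Lie groupoid $\gm\toto\rr^q$ with a circle bundle $P$, such that all $\Ii_p$ are zero and $c_1(P)^{N(q)-1}\neq0$ in $H^*_{dR}(\gm_\com)$. Thus the exponent in Theorem C is optimal.}
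\vskip.2in

Two questions remain open here. We do not know whether Theorem C holds, with some exponent, without tameness. And since the groupoids of Theorem D are smooth but not analytic, the exponent might be smaller for analytic groupoids.

Several of our tools are borrowed. The metrics defining $\theta_\eps$ are a groupoid version of Cheeger's deformation \cite{Cheeger}. The relation between Bott's theorem and adiabatic limits, for regular foliations, is due to Liu and Zhang \cite{LZ}. Condition (\ref{eq:order}) is modelled on the hypothesis of the Brian\c{c}on-Skoda theorem \cite{BS}. The proof of Theorem C uses filtered simplices, as in intersection homology \cite{CST}, together with Valette's Lipschitz conic structure theorem \cite{Val}.

Section 2 contains preliminaries. The pseudo-connections $\theta_\eps$ and the first part of Theorem A are the subject of Section 3. Theorems B and C are proved in Sections 4 and 5. Section 6 gives the examples which prove Theorem D and the second part of Theorem A.

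Lie groupoids are Hausdorff and second countable unless we say otherwise. The source and target maps are $\beta$ and $\alpha$, and $\rho:A\to TM$ is the anchor. The letter $C$ stands for constants which are uniform on compact sets and independent of $\eps$.

\section{Principal bundles and their isotropy}

\subsection{Simplicial forms and the Chern-Weil map}

Let $\gm_n$ be the manifold of composable $n$-tuples and $x_0:\gm_n\to M$ its zeroth vertex map. A \emph{simplicial form} is a sequence of forms on the $\Delta^n\times\gm_n$ compatible with the face maps. Simplicial forms make up a commutative differential algebra. Integration over the simplices identifies its cohomology ring with $H^*_{dR}(\gm_\com)\cong H^*(B\gm;\rr)$, see \cite[Chapter 6]{Dupont}.

By a \emph{cycle} we mean a cycle of the total complex of real singular chains on the $\gm_n$. A cohomology class is determined by its periods over smooth cycles. Every cycle is carried by a finite complex $Y$ mapping to $B\gm$. This complex has one cell $\Delta^n\times\Delta^k$ for each iterated face $\Delta^k\to\gm_n$, in either direction, of a simplex of the cycle.

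Let $Q=\gm\times_MP\toto P$ be the transformation groupoid, with vertex maps $p_0,\dots,p_n:Q_n\to P$. A pseudo-connection $\theta$ gives the connection
\[ \tilde\theta=\sum_i t_i\,p_i^*\theta \]
on $\Delta^n\times Q_n\to\Delta^n\times\gm_n$. We write $\tilde\Omega$ for its curvature, and $c_\theta$ for the induced homomorphism from the Weil algebra $W(\Gg)$ to the simplicial forms on $Q_\com$. The cocycle of \cite{LTX} is $z_\theta(f)=\sum_n\int_{\Delta^n}f(\tilde\Omega)$.

\subsection{The order of a polynomial}

Fix a Euclidean metric on $A$, a norm on $\Gg$, and a $G$-invariant Riemannian metric $g_0$ on $P$, that is, a metric on the vector bundle $TP/G$. These norms, and fixed auxiliary norms on other manifolds, are all written $|\cdot|$.

Rescaling $(\xi,a)$ shows that (\ref{eq:order}) passes to the homogeneous components of $f$. It then holds on every bounded set of pairs $(\xi,a)$, and so does not depend on the norms. Since $a_P$ is $G$-invariant, $\JJ_P$ is a homogeneous $G$-stable ideal. Consequently $\wedge\Gg^*\otimes\JJ_P$ is stable under the differential and the contractions of $W(\Gg)$, and $W_P$ is a $G$-differential algebra.

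Let $\phi:\gm'\to\gm$ be a strict homomorphism, $P'=\phi^*P$, and $\Phi:P'\to P$ the projection. Then
\begin{equation}\label{eq:push}
\Phi_*(\xi_{P'}-a_{P'})=\xi_P-(\phi_*a)_P .
\end{equation}
So a polynomial of order at least $m$ at $\Phi(p')$ has order at least $m$ at $p'$. A Morita equivalence preserves $q(x)$ and is given, locally on objects, by strict homomorphisms in both directions. Hence $\JJ_P$ is Morita invariant.

\begin{prop}\label{prop:examples}
\begin{enumerate}
\item If $P$ has a connection in the sense of \cite{LTX}, then $\JJ_P$ contains all homogeneous polynomials of degree $>q$. If $\gm$ is \'etale, these span $\JJ_P$.
\item If $\gm$ is regular or proper, then $\JJ_P$ contains every polynomial vanishing to order $q+1$ on $\Ii=\bigcup_p\Ii_p$.
\end{enumerate}
\end{prop}
\begin{pf}
1) A connection $\theta$ kills the vectors $a_P$, so $\xi=\theta(\xi_P-a_P)$. In the \'etale case $A=0$, and (\ref{eq:order}) reads $|f(\xi)|\le C|\xi|^m$.

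2) By Taylor's formula it suffices to prove ${\rm dist}(\xi,\Ii)\le C|\xi_P-a_P|$ locally. If $\rho$ has constant rank, write $a=a'+a''$ with $a'\in\ker\rho$ and $a''\perp\ker\rho$. Then $|a''|\le C|\rho(a)|\le C|\xi_P-a_P|$, and $a'_P=\xi'_P$ for some $\xi'\in\Ii$. The inequality follows.

If $\gm$ is proper, it is Morita equivalent near each orbit to the linear action of a compact group $H$ on a ball $U$, the orbit corresponding to the origin \cite{CS}. Radial parallel transport for an $H$-invariant connection identifies $P$ with $U\times G$, where $H$ acts on $G$ through a homomorphism $h:H\to G$. At $(v,g)$ the $G$-component of $\xi_P-a_P$ is $\xi-{\rm Ad}_g^{-1}h_*a$, and ${\rm Ad}_g^{-1}h_*a\in\Ii_{(0,g)}$.
\end{pf}

\section{Adiabatic pseudo-connections}

In this section we shrink the orbits of $\gm$ and show that the resulting pseudo-connections have bounded total pseudo-curvature in the rescaled metrics.

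\subsection{Shrinking the orbits}

For $0<\eps\le1$ define a $G$-invariant Riemannian metric $g_\eps$ on $P$ by
\[ \|X\|_\eps^2=\min\{|v|^2+|a|^2 \mid X=\eps v+a_P,\ v\in TP,\ a\in A\}. \]
Then $C^{-1}|X|\le\|X\|_\eps\le|X|/\eps$ and $\|a_P\|_\eps\le|a|$, and $\|X\|_\eps$ increases as $\eps$ decreases. Give $TM$ the quotient norm $\|\cdot\|_\eps$. For $p\in P$, give $\Gg$ the norm $\|\xi\|_{\eps,p}=\|\xi_P(p)\|_\eps$.

\begin{defn}
The pseudo-connection $\theta_\eps$ is the one whose horizontal spaces are $g_\eps$-orthogonal to the fibres of $P\to M$.
\end{defn}

In particular $\|\theta_\eps(X)\|_{\eps,p}\le\|X\|_\eps$.

\begin{lem}\label{lem:P}
For $X,X'\in T_pP$ and $\xi,\xi'\in\Gg$ we have
\begin{gather*}
\|d\theta_\eps(X,X')\|_{\eps,p}\le C\|X\|_\eps\|X'\|_\eps,\qquad
\|[\xi,\xi']\|_{\eps,p}\le C\|\xi\|_{\eps,p}\|\xi'\|_{\eps,p},\\
\|\eps\,\partial_\eps\theta_\eps(X)\|_{\eps,p}\le C\|X\|_\eps .
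\end{gather*}
\end{lem}
\begin{pf}
Choose local orthonormal frames $(v_i)$ of $TP/G$ and $(a_l)$ of $A$. Let $(Z_j)$ be the list of all the $G$-invariant vector fields $\eps v_i$ and $(a_l)_P$. The dual metric is $g_\eps^*=\sum Z_j\otimes Z_j$. So $\|Z_j\|_\eps\le1$, and every $g_\eps$-unit vector is $\sum c_jZ_j$ with $\sum c_j^2=1$.

Each bracket $[Z_i,Z_j]$ is either $\eps$ times a bounded vector field, or $\pm[a_l,a_{l'}]_P$. Hence $\|[Z_i,Z_j]\|_\eps\le C$. It follows that $L_{Z_j}g_\eps^*$, and therefore $L_{Z_j}g_\eps$, is bounded with respect to $g_\eps$. The same holds for $\eps\partial_\eps g_\eps$, because $\eps\partial_\eps g_\eps^*=2\eps^2g_0^*\le 2g_\eps^*$.

If a metric $g$ varies, the orthogonal projection $\Pi$ onto the vertical bundle varies according to $g(\dot\Pi X,V)=\dot g(X-\Pi X,V)$, for vertical $V$. Thus $\|\dot\Pi\|\le\|\dot g\|$. This gives the third inequality. Since the flow of $Z_j$ commutes with $G$, it also gives $\|(L_{Z_j}\theta_\eps)(X)\|_{\eps,p}\le C\|X\|_\eps$. Now
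\[ d\theta_\eps(Z_i,Z_j)=(L_{Z_i}\theta_\eps)(Z_j)-(L_{Z_j}\theta_\eps)(Z_i)+\theta_\eps([Z_i,Z_j]), \]
which proves the first inequality. The second is a special case of it, as $d\theta_\eps(\xi_P,\xi'_P)=-[\xi,\xi']$.
\end{pf}

\begin{lem}\label{lem:Q}
For $X\in TQ$ we have $\|\alpha_*X\|_\eps\le C(\|\beta_*X\|_\eps+|X|)$, and the same with $\alpha$ and $\beta$ exchanged. In particular the norms $\|\cdot\|_{\eps,p}$ and $\|\cdot\|_{\eps,\gamma p}$ on $\Gg$ are equivalent, uniformly in $\eps$ and locally uniformly in $(\gamma,p)$.
\end{lem}
\begin{pf}
Write $\beta_*X=\eps v+b_P$ with $|v|,|b|\le\|\beta_*X\|_\eps$. The Lie algebroid of $Q$ is $\pi^*A$, with anchor $a\mapsto a_P$. So translation in $Q$ provides $X_b\in\ker\alpha_*$ with $\beta_*X_b=b_P$ and $|X_b|\le C|b|$. Choose also $X_v$ with $\beta_*X_v=v$ and $|X_v|\le C|v|$. The remainder $R=X-X_b-\eps X_v$ lies in $\ker\beta_*$, so $\alpha_*R=a_P$ with $|a|\le C|R|$. Then $\alpha_*X=\eps\,\alpha_*X_v+a_P$, which proves the inequality. Inversion exchanges $\alpha$ and $\beta$. For the last claim take $X=\xi_Q$.
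\end{pf}

\subsection{The curvature estimate}

On the tangent spaces of $\Delta^n\times Q_n$ consider the norm
\[ N_\eps(X)=|X|+\|(\pi p_0)_*X\|_\eps . \]
We say that a form depending on $\eps$ is $O_\eps(\eps^m)$ if it is bounded by $C\eps^m$ on vectors with $N_\eps\le1$. The symbol $O(\eps^m)$ refers to the fixed norms.

\begin{prop}\label{prop:curv}
We have $|\tilde\theta_\eps(X)|\le CN_\eps(X)$ and $\|\tilde\Omega_\eps(X,X')\|_{\eps,p_0}\le CN_\eps(X)N_\eps(X')$.
\end{prop}
\begin{pf}
Let $N_\eps(X)\le1$. Put $\xi=\theta_\eps(p_{0*}X)$ and $X^h=X-\xi_Q$. The vector $p_{0*}X^h$ is horizontal, so $\|p_{0*}X^h\|_\eps=\|(\pi p_0)_*X\|_\eps\le1$. Hence $|p_{0*}X^h|\le C$, and so $|\xi|\le C$ and $|X^h|\le C$. By Lemma \ref{lem:Q}, $\|p_{i*}X^h\|_\eps\le C$ for every $i$, and all the norms $\|\cdot\|_{\eps,p_i}$ are uniformly equivalent. The first inequality follows, since $\tilde\theta_\eps(X)=\xi+\tilde\theta_\eps(X^h)$.

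The curvature is a horizontal form, so we may evaluate it on $X^h$ and $X'^h$. Every term of
\[ \tilde\Omega_\eps=\sum_i dt_i\wedge p_i^*\theta_\eps+\sum_i t_i\,p_i^*d\theta_\eps+\tfrac12[\tilde\theta_\eps,\tilde\theta_\eps] \]
is then bounded, by Lemma \ref{lem:P}.
\end{pf}

\begin{lem}\label{lem:volume}
Near a point over $x\in M$, a form which is $O_\eps(\eps^m)$ is $O(\eps^{m-q(x)})$.
\end{lem}
\begin{pf}
Near $x$ choose a subbundle $B\subset A$ of rank $\dim M-q(x)$ on which $\rho$ is injective. On $\rho(B)$ we have $\|\cdot\|_\eps\le C|\cdot|$. So $N_\eps\le C|\cdot|$ on the preimage of $\rho(B)$, which has codimension $q(x)$, while $N_\eps\le C|\cdot|/\eps$ everywhere. Evaluate the form on an orthonormal basis adapted to this subspace. At most $q(x)$ arguments contribute a factor $1/\eps$.
\end{pf}

\subsection{Main theorem}

\begin{them}\label{th:main}
Let $f\in S(\Gg^*)$ have order at least $m$ at $p$. Near the points where $p_0=p$, the form $f(\tilde\Omega_\eps)$ is $O_\eps(\eps^m)$, and hence $O(\eps^{m-q(\pi(p))})$. If $f\in\JJ_P^G$, then $z_{\theta_\eps}(f)\to0$ locally uniformly and $w_P(f)=0$.
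\end{them}
\begin{pf}
We may assume that $f$ is homogeneous. If $\|\xi\|_{\eps,p'}\le1$, then $|\xi|\le C$ and $\xi_P(p')=\eps v+a_P(p')$ with $|v|,|a|\le1$. By (\ref{eq:order}), $|f(\xi)|\le C\eps^m$. By polarization, the symmetric multilinear form of $f$ is also bounded by $C\eps^m$ on the unit ball of $\|\cdot\|_{\eps,p'}$. The first assertion now follows from Proposition \ref{prop:curv} and Lemma \ref{lem:volume}.

If $f\in\JJ_P^G$, compactness of $\Delta^n$ gives $z_{\theta_\eps}(f)\to0$ locally uniformly. The periods of $z_{\theta_\eps}(f)$ do not depend on $\eps$, so they vanish.
\end{pf}

This proves the first part of Theorem A.

\section{Secondary classes}

\subsection{Comparison of two families}

Let $\phi:\gm'\to\gm$ be a strict homomorphism, and let $\theta'_\eps$ be the family on $P'=\phi^*P$ defined by any choice of metrics. We regard
\[ \Theta=(1-s)\theta'_\eps+s\,\Phi^*\theta_\eps \]
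as a single pseudo-connection on $P'\times[0,1]\times(0,1]$, with $\gm'$ acting trivially on the parameters $(s,\eps)$. Extend the norm $N'_\eps$ of $P'$ by adding $|ds|+|d\eps|/\eps$.

\begin{lem}\label{lem:compare}
For this norm, the estimates of Proposition \ref{prop:curv} hold for $\Theta$, the curvature being measured by $\|\cdot\|_{\eps,\Phi p_0}$.
\end{lem}
\begin{pf}
By (\ref{eq:push}), $\|\Phi_*X\|_\eps\le C\|X\|'_\eps$, and so $\|\xi\|_{\eps,\Phi(p')}\le C\|\xi\|'_{\eps,p'}$. Define $X^h$ as before, using $\theta'_\eps$. Then $\|p_{i*}X^h\|'_\eps$ and $\|\Phi_*p_{i*}X^h\|_\eps$ are both bounded. The curvature consists of terms of the kinds already treated, together with $ds\wedge p_i^*(\Phi^*\theta_\eps-\theta'_\eps)$ and the terms $d\eps\wedge\partial_\eps$ of the two families. All are bounded by Lemma \ref{lem:P}.
\end{pf}

As in Theorem \ref{th:main}, we deduce that if $\omega\in\wedge\Gg^*\otimes\JJ_P$, then
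\begin{equation}\label{eq:small}
c_\Theta(\omega)=O_\eps(\eps^m)\quad\mbox{near points over $x'$, for some } m>q(\phi(x')).
\end{equation}

\subsection{The extended Chern-Weil map}

\begin{them}\label{th:secondary}
Let $G$ be any Lie group and $K\subset G$ a compact subgroup. There is a canonical algebra homomorphism
\[ \tilde w_P:H^*(W_P^{K\mbox{\scriptsize -basic}})\to H^*_{dR}\big((\gm\ltimes P/K)_\com\big) \]
which sends the class of $f\in S(\Gg^*)^G$ to the pull-back of $w_P(f)$. If $\phi:\gm'\to\gm$ satisfies $q'(x')\le q(\phi(x'))$ for all $x'$, then $\JJ_P\subset\JJ_{\phi^*P}$, and $\tilde w$ commutes with pull-back by $\phi$.
\end{them}
\begin{pf}
\emph{Definition.} By averaging over $K$, a cocycle of $W_P^{K\mbox{\scriptsize -basic}}$ lifts to a $K$-basic $\omega\in W(\Gg)$ with $d\omega\in\wedge\Gg^*\otimes\JJ_P$. Take $\phi={\rm id}$ and $\Theta=\theta_\eps$. Write $c_\Theta(\omega)=u_\eps+d\eps\wedge h_\eps$, where $u_\eps=c_{\theta_\eps}(\omega)$ is a simplicial form on $Q_\com/K$. Then
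\[ c_\Theta(d\omega)=du_\eps+d\eps\wedge k_\eps,\qquad k_\eps=\partial_\eps u_\eps-dh_\eps . \]
By Proposition \ref{prop:curv} and (\ref{eq:small}), near points over $x$ we have
\[ u_\eps=O_\eps(1),\qquad du_\eps=O_\eps(\eps^m),\qquad k_\eps=O_\eps(\eps^{m-1}),\qquad\mbox{with } m>q(x). \]
By Lemma \ref{lem:volume}, on each compact set $du_\eps=O(\eps^c)$ and $k_\eps=O(\eps^{c-1})$ for some $c>0$. For a smooth cycle $z$, the derivative of $\int_zu_\eps$ is $\int_zk_\eps$, which is integrable at $\eps=0$. So we may define
\[ \langle\tilde w_P[\omega],z\rangle=\lim_{\eps\to0}\int_zu_\eps . \]
The limit is zero if $z$ is a boundary, since $du_\eps\to0$. It is also zero if $\omega$ is exact or lies in $\wedge\Gg^*\otimes\JJ_P$. Thus $\tilde w_P$ is well defined. If $\omega\in S(\Gg^*)^G$, the integral is a period of $w_P(\omega)$ for every $\eps$.

\emph{Naturality.} The inclusion of ideals follows from (\ref{eq:push}). Let $z$ be a cycle for $\gm'\ltimes P'/K$. By Stokes' formula, the integrals over $z$ of $c_{\theta'_\eps}(\omega)$ and $\Phi^*c_{\theta_\eps}(\omega)$ differ by $\pm\int_{z\times[0,1]}c_\Theta(d\omega)$. This tends to $0$ by (\ref{eq:small}) and Lemma \ref{lem:volume} for $\gm'$. The case $\phi={\rm id}$ shows that $\tilde w_P$ does not depend on the metrics.

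\emph{Products.} Let $\omega'$ be a second cocycle, with associated forms $u'_\eps$ and $k'_\eps$. For $\delta<\eps$ put
\[ v_\delta=u_\eps-\int_\delta^\eps k_\sigma\,d\sigma=u_\delta+d\int_\delta^\eps h_\sigma\,d\sigma , \]
and define $v'_\delta$ in the same way. Keep $\eps$ fixed and let $\delta\to0$. On compact sets $v_\delta$ stays bounded and $dv_\delta\to0$, while its integrals over cycles tend to the periods of $\tilde w_P[\omega]$.

Let $Y$ be a finite complex carrying a cycle $z$. By the K\"unneth theorem, the diagonal image of $z$ in $Y\times Y$ is $\sum z_i\times z_i'+\partial b$, with piecewise smooth cycles $z_i,z_i'$ and a piecewise smooth chain $b$. The integral of $v_\delta\times v'_\delta$ over $\partial b$ tends to zero. Therefore
\[ \lim_{\delta\to0}\int_zv_\delta\wedge v'_\delta=\langle\tilde w_P[\omega]\cdot\tilde w_P[\omega'],z\rangle . \]
For $\sigma\le\eps$ we have $N_\sigma\ge N_\eps$. So $k_\sigma\wedge u'_\eps$ and $u_\eps\wedge k'_\sigma$ are $O_\sigma(\sigma^{m-1})$, and hence $O(\sigma^{c-1})$. It follows that $v_\delta\wedge v'_\delta-u_\eps\wedge u'_\eps=O(\eps^c)$, uniformly in $\delta$. Since $u_\eps\wedge u'_\eps=c_{\theta_\eps}(\omega\omega')$, letting $\eps\to0$ proves that $\tilde w_P$ is multiplicative.
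\end{pf}

Under the hypotheses of Theorem B, the fibres of $P/K\to M$ are contractible, so the target of $\tilde w_P$ is $H^*_{dR}(\gm_\com)$. Every Morita equivalence is a zigzag of strict ones, and these satisfy $q'=q\circ\phi$. Theorem B follows. For an \'etale groupoid $\theta_\eps$ does not depend on $\eps$, and the construction reduces to that of \cite{CM}.

\section{Polynomials vanishing on the isotropy}

Throughout this section $\gm$ is tame. Put $M_j=\{x\mid q(x)=j\}$. For $j_0<\dots<j_i$ define inductively
\[ M_{j_0\cdots j_i}=M_{j_i}\cap\overline{M_{j_0\cdots j_{i-1}}}. \]
These sets are invariant and locally subanalytic. Each lies in the frontier of the preceding one, so
\begin{equation}\label{eq:dim}
\dim M_{j_0\cdots j_i}\le\dim M-i .
\end{equation}

We use Whitney's flat forms \cite[Chapters IX and X]{Whitney}. They form a commutative differential algebra which contains the Lipschitz functions and is stable under Lipschitz pull-back. They satisfy Stokes' formula and the homotopy formula, and on each cell they are determined by their values almost everywhere.

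\subsection{Adapted pseudo-connections}

\begin{lem}\label{lem:adapted}
Over the open set $\{q(x)\le j\}$ there is a pseudo-connection $\theta^j$ with the following property. Let $h$ be a Lipschitz map from a cell to $\Delta^n\times\gm_n$ such that $x_0h$ takes values in $M_{j_0\cdots j_i}$, where $j_i=j$. Then any product of $j-i+1$ forms $h^*f(\tilde\Omega^j)$, with $f\in\II_P$, is zero.
\end{lem}
\begin{pf}
Near a point of $M_j$, choose $B\subset A$ of rank $\dim M-j$ on which $\rho$ is injective, and a connection form killing $a_P$ for $a\in B$. On $M_j$ we have $A=B\oplus\ker\rho$, so this form sends every $a_P(p)$ into $\Ii_p$. That condition is convex, and $M_j$ is closed in $\{q(x)\le j\}$. A partition of unity therefore gives a form $\theta^j$ satisfying it over all of $M_j$.

Let $O\subset P$ be the $\gm$-orbit of a point $p$ over $M_j$. The subalgebra $\Ii_{p'}$ equals $\Ii_p$ for all $p'\in O$, because the two actions commute. So $\theta^j$ is $\Ii_p$-valued on $O$, and $\tilde\Omega^j$ is $\Ii_p$-valued on $\Delta^n\times(Q|_O)_n$. Hence, at points over $M_j$, the form $f(\tilde\Omega^j)$ vanishes on the subspace $x_{0*}^{-1}({\rm im}\,\rho)$. It thus lies in the ideal generated by the annihilator of that subspace.

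It remains to show that, almost everywhere, $d(x_0h)$ has rank at most $j-i$ modulo ${\rm im}\,\rho$. Let $(b_l)$ be a local frame of $B$. The Lipschitz map
\[ (y,s)\mapsto\exp\Big(\sum s_l\,\rho(b_l)\Big)\big(x_0h(y)\big) \]
takes values in the invariant set $M_{j_0\cdots j_i}$. If the claim failed on a set of positive measure, this map would have rank greater than $(\dim M-j)+(j-i)$ on a set of positive measure. By the area formula this contradicts (\ref{eq:dim}).
\end{pf}

\subsection{Filtered cycles}

A Lipschitz simplex $\sigma:\Delta^k\to\gm_n$ has a \emph{label} $q(x_0\sigma(t))$ at each point $t$. We call $\sigma$ \emph{filtered} if the label of every $t$ is the least label of the vertices of the open face containing $t$. The face maps of $\gm_\com$ preserve this property.

We need the following form of the Lipschitz conic structure theorem \cite[Theorem 3.4.1 and Remark 3.4.2]{Val}. Given finitely many subanalytic subsets of $\rr^d$ and a point $y$, there are a ball $U$ centred at $y$ and a Lipschitz map $R:[0,1]\times U\to U$ with these properties: $R_1={\rm id}$; $|R_s(v)-y|=s|v-y|$; the map $R_s$ is $Cs$-Lipschitz; and, for $s>0$, $R_s$ preserves each of the given sets.

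\begin{lem}\label{lem:filtered}
Every homology class of $B\gm$ is represented by a cycle of filtered simplices.
\end{lem}
\begin{pf}
It suffices to show that filtered chains compute the homology of each $\gm_n$. An affine simplex inside a filtered simplex is filtered. So barycentric subdivision and its chain homotopy preserve filtered chains.

Since $x_0$ is a submersion, the sets $x_0^{-1}(M_j)$ are subanalytic in suitable charts. Take $U$ and $R$ as above for these sets, with $U$ so small that the label is largest at its centre. For a filtered simplex $\sigma$ in $U$, the cone $(1-s)e+st\mapsto R_s(\sigma(t))$ with apex $e$ is Lipschitz, because $R_s$ is $Cs$-Lipschitz. It is also filtered. So the augmented complex of filtered chains is acyclic on all small balls about the centre.

These two properties are all that is used in the sheaf-theoretic comparison of smooth and continuous singular chains \cite[Chapter 5]{Warner}. Namely, filtered cochains sheafify to a fine resolution of $\rr$, and sheafification does not change their cohomology.
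\end{pf}

\subsection{The nilpotence theorem}

We now prove Theorem C.

\begin{pf}
Let $f_1,\dots,f_{N(q)}\in\II_P$ be homogeneous. Let $z$ be a filtered cycle and $h:Y\to B\gm$ its carrier. We must show that $w_P(f_1\cdots f_{N(q)})$ vanishes on $z$.

On a cell $\Delta^n\times\Delta^k$ of $Y$, let $\tau_j$ be the sum of the barycentric coordinates of the vertices of $\Delta^k$ with label $j$. On $Y_j=\{\tau_j>0\}$, let $r_j$ be the radial projection of $\Delta^k$ onto the face spanned by these vertices. It is joined to the identity by the straight homotopy. All these maps are compatible with the faces of $Y$. Choose a Lipschitz partition of unity $(\chi_j)$ on $Y$ with ${\rm supp}\,\chi_j\subset Y_j$.

Fix a pseudo-connection $\theta$. For $f=f_l$ put $\omega=h^*f(\tilde\Omega)$ on $Y$, and $\omega_j=(hr_j)^*f(\tilde\Omega^j)$ on $Y_j$. The homotopy formula and the transgression from $\theta$ to $\theta^j$ give locally flat forms $\psi_j$ on $Y_j$ with $\omega-\omega_j=d\psi_j$. So $\omega$ is cohomologous to
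\[ \omega'=\omega-d\sum_j\chi_j\psi_j=\sum_j\chi_j\,\omega_j-\sum_jd\chi_j\wedge\psi_j . \]

Consider a cell whose vertices carry the labels $j_0<\dots<j_r$. The $d\chi_j$ span a space of dimension at most $r$, so a product of more than $r$ terms from the second sum is zero. Since the simplex is filtered, the points with label $j_i$ lie in the closure of the points with label $j_{i-1}$. By induction, $x_0hr_{j_i}$ takes values in $M_{j_0\cdots j_i}$. Moreover $j_i-i\le q-r$. By Lemma \ref{lem:adapted}, a product of more than $q-r$ forms $\omega_{j_i}$ is zero, even if they come from different $f_l$.

Hence a nonzero product of forms $\omega'$ on this cell has at most
\[ r+(r+1)(q-r)=(r+1)(q-r+1)-1\le N(q)-1 \]
factors. The product of the $N(q)$ forms $\omega'$ therefore vanishes on $Y$.
\end{pf}

\begin{cor}
If $\gm$ is tame and has compact isotropy groups, then $\II_P^{\,N(q)}\subset\ker w_P\subset\II_P$.
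\end{cor}
\begin{pf}
On an isotropy group $H$, the class $w_P(f)$ restricts to the pull-back of $f$ in $S({\mathfrak h}^*)^H\cong H^*(BH;\rr)$. If this is zero, $f$ vanishes on the image of ${\mathfrak h}$.
\end{pf}

\section{Optimality}

\begin{them}\label{th:example}
Let $0\le r\le k$ and $q=r+k$. There is a tame Lie groupoid $\gm\toto\rr^q$, which is \'etale if $r=0$, and a circle bundle $P$ over it, such that all $\Ii_p$ are zero and
\[ c_1(P)^{(r+1)(k+1)-1}\ne0 . \]
\end{them}

The choice $r=\lfloor q/2\rfloor$ gives Theorem D. For $r=0$ we get $c_1(P)^q\neq0$, while the polynomial $\xi^q$ has order $q$ everywhere. This gives the second part of Theorem A.

The groupoid will have $r+1$ strata, each carrying a Heisenberg structure with $c_1^k\neq0$. They are glued so that the cohomology of the groupoid detects the join of these structures.

\subsection{A nilpotent group}

Take variables $S=(S_0,\dots,S_r)$ and $X=(X_1,\dots,X_k)$. Let $L$ be the set of triples $g=(u,\tau,b)$, where
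\begin{itemize}
\item $u$ is a unipotent matrix, $(uS)_a=S_a+\sum_{c>a}u_{ac}S_c$;
\item $\tau_i=\sum_a\tau_{ia}S_a$ is a linear form in the $S_a$ with $a<i$, for $1\le i\le k$, and $\tau_0=0$;
\item $b_j$ is a linear form in $S_0,\dots,S_j,X_{j+1},\dots,X_k$, for $0\le j\le r$.
\end{itemize}
Let $E_j$ be the affine space of points $(S,X_{j+1},\dots,X_k,w)$ with $S_j=1$ and $S_a=0$ for $a>j$. The triple $g$ defines a transformation of $E_j$:
\[ g_j(S,X,w)=\big(uS,\ X+\tau(S),\ w+S_{j-1}\tau_j(S)+b_j(S,X)\big). \]
Substitution shows that $g'_jg_j=g''_j$ for all $j$. Here $u''=u'u$, and $\tau''_i$ is $\tau_i+\tau_i'\circ u$ with the variables $S_a$, $a\ge i$, deleted. The remaining terms in the $w$-component are affine on $E_j$, and they define $b_j''$. This group law is triangular, with integer polynomial coefficients. So $L$ is a simply connected nilpotent group, and the integer triples form a cocompact lattice $\Lambda$.

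The triples with $u=1$, $\tau=0$ and $b_j=sS_j$ for all $j$ form a central subgroup $V\cong\rr$, with $V\cap\Lambda=\zz$. For $\emptyset\ne I\subset\{0,\dots,r\}$, let $L_I$ and $\Lambda_I$ be the images of $L$ and $\Lambda$ under $g\mapsto(g_j)_{j\in I}$. This map simply forgets some coordinates. So $\Lambda_I$ is a cocompact lattice in $L_I$, and it meets $V$ in $\zz$.

Let $\tilde Y$ be the fat realization of the manifolds $\tilde Y_n=\coprod_{|I|=n+1}\Lambda_I\backslash L_I$, the face maps being the projections. Thus a point of $\tilde Y$ is a point $s\in\Delta^r$ together with a point of $\Lambda_I\backslash L_I$, where $I={\rm supp}\,s$. The circle $V/\zz$ acts freely, and we put $Y=\tilde Y/(V/\zz)$. Write $e=(r+1)(k+1)-1$.

\begin{lem}\label{lem:join}
The Chern class $c$ of $\tilde Y\to Y$ satisfies $c^e\ne0$ in $H^{2e}(Y;\rr)$.
\end{lem}
\begin{pf}
Let $\vartheta_j$ be the left-invariant form on $L_{\{j\}}$ which equals, at the identity, the differential of the coefficient of $S_j$ in $b_j$. Then $\vartheta=\sum s_j\vartheta_j$ is a simplicial connection.

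Compute the brackets of vector fields at the origin of $E_j$, where the quadratic term does not contribute. At the identity of $L$ this gives
\[ \pm d\vartheta_j=\sum_{a<j}du_{aj}\wedge db_{j,S_a}+\sum_{i>j}d\tau_{ij}\wedge db_{j,X_i}, \]
where $b_{j,S_a}$ and $b_{j,X_i}$ are the coefficients of $b_j$. This form has rank $2k$. Each coordinate of $L$ occurs exactly once among the $\vartheta_j$ and $d\vartheta_j$. So $\dim L=(r+1)(2k+1)$, and $\prod_j\vartheta_j\wedge(d\vartheta_j)^k$ is a volume form. On $\Delta^r\times L$, up to a nonzero constant,
\[ \vartheta\wedge(d\vartheta)^e=(s_0\cdots s_r)^k\,ds_1\cdots ds_r\wedge\prod_j\vartheta_j\wedge(d\vartheta_j)^k . \]
Hence the cocycle representing $c^e$ has nonzero integral over the closed oriented manifold $Y_r=\Lambda\backslash L/V$, which has dimension $2e-r$. Integration over $Y_r$ kills coboundaries, since all components of $Y_{r-1}$ have smaller dimension.
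\end{pf}

\subsection{The groupoid}

Let $\lambda(\eta)=\exp(\eta-\exp(1/\eta))$ for $\eta>0$, and $\lambda(\eta)=0$ for $\eta\le0$. All positive powers of $\lambda$ are smooth. The vector field $(\lambda/\lambda')\partial_\eta$, extended by zero, is smooth and bounded. Its flow is an action $\nu\star\eta$ of $\rr_{>0}$ on $\rr$ which fixes every $\eta\le0$ and satisfies $\lambda(\nu\star\eta)=\nu\lambda(\eta)$.

For $\eta\in\rr^r$ and $0\le j\le r$ put
\[ y_j=\lambda(\eta_1)\cdots\lambda(\eta_j),\qquad S_j=y_1\cdots y_j,\qquad\delta_j=S_jy_j . \]
Thus $y_0=S_0=\delta_0=1$. For $i>r$ put $y_i=\delta_i=0$. The space $\rr^r$ is the disjoint union of the sets
\[ D_j=\{y_j>0=y_{j+1}\}=\{\eta_1,\dots,\eta_j>0,\ \eta_{j+1}\le0\}, \]
the last condition being void for $j=r$. Let $I(\eta)=\{j\mid\eta\in\overline{D_j}\}$. For $\eta'$ near $\eta$ we have $I(\eta')\subset I(\eta)$.

For $g\in L$ define
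\[ \mu_a=1+\sum_{c>a}u_{ac}\,y_{a+1}\cdots y_c,\qquad\chi_i=\frac{\mu_i^2}{\mu_0\mu_{i-1}}, \]
with $\mu_{-1}=\mu_0$ and $\mu_a=1$ for $a\ge r$. Where all the $\mu_a$ are positive, define $\eta'=g\eta$ by $\eta'_j=(\mu_j\mu_{j-2}/\mu_{j-1}^2)\star\eta_j$. Then
\[ y_j'=y_j\mu_j/\mu_{j-1},\qquad S'=uS/\mu_0,\qquad\delta_i'=\chi_i\delta_i . \]
On $D_j$ we have $\mu_a=(uS)_a/S_a$ for $a\le j$, and $\mu_a=1$ for $a\ge j$. So on $D_j$ the $\mu_a$ depend only on $g_j$. They are multiplicative cocycles, and we obtain a partial action of $L$ on $\rr^r$ which preserves the signs of the $\eta_j$.

Let $\tilde\EE\toto\rr^r$ be the groupoid of pairs $(\gamma,\eta)$ with $\gamma\in\Lambda_{I(\eta)}$ and all $\mu_a>0$. With one chart for each $\gamma\in\Lambda$, it is an \'etale groupoid, possibly non-Hausdorff. Put $\EE=\tilde\EE/\zz$.

Now let $M=\rr^r\times\rr^k$ have coordinates $(\eta,x)$, and let $\tilde P=M\times\rr$ have fibre coordinate $\varphi$. On $\tilde P$ we also use the coordinates $z_0=\varphi$ and $z_i=x_i+\delta_i\varphi$. Translation in $\varphi$ is the vector field $\sum\delta_i\partial_{z_i}$. Over $D_j$ define
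\[ \ell_j=\big(S/S_j,\ x_{j+1}/S_j,\dots,x_k/S_j,\ z_j/\delta_j\big)\in E_j . \]
The fibres of $(\eta,\ell_j)$ are the coordinate planes in the directions $z_0,\dots,z_{j-1}$.

For $\gamma\in\Lambda$ define a partial map $\hat\gamma$ of $\tilde P$ by $\eta'=\gamma\eta$ and
\begin{equation}\label{eq:hat}
z_i'=\chi_i\big(z_i+\tau_i(S)+y_i\,b_i(S,x)\big),\qquad 0\le i\le k,
\end{equation}
the last term being absent for $i>r$. It commutes with translation in $\varphi$, because $\delta'_i=\chi_i\delta_i$. Over $D_j$ we have $\mu_j=1$, $\chi_i=1/\mu_0$ for $i>j$, and $1/y_j=S_{j-1}/S_j$ if $j\ge1$. These identities give
\begin{equation}\label{eq:equiv}
\ell_j\circ\hat\gamma=\gamma_j\circ\ell_j .
\end{equation}

We define a groupoid $\mathcal Q\toto\tilde P$, first as a set. An arrow from $p$ to $p'$, over $D_j$, consists of
\begin{itemize}
\item an arrow $(\gamma,\eta)$ of $\tilde\EE$, such that $\eta(p)=\eta$, $\eta(p')=\gamma\eta$ and $\ell_j(p')=\gamma_j\ell_j(p)$;
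\item real numbers $t_j,\dots,t_{r-1}$.
\end{itemize}
Arrows compose by the product of $\tilde\EE$ and by the rule $t_i''=t_i'+\chi_i(\gamma',\gamma\eta)\,t_i$.

Put $\kappa_i=y_{i+1}^{(i+1)/(r+1)}$ for $i<r$, and $\kappa_i=0$ for $i\ge r$. Over $D_j$, the function $\kappa_i$ is nonzero exactly for $i<j$. By (\ref{eq:equiv}), the arrows with a given $\gamma\in\Lambda$ are parametrized bijectively by pairs $(p,t)$ with $t\in\rr^r$, through
\[ z_i(p')=z_i(\hat\gamma p)+\kappa_i(\gamma\eta)\,t_i . \]

\begin{lem}\label{lem:smooth}
With these charts $\mathcal Q$ is a Lie groupoid, possibly non-Hausdorff.
\end{lem}
\begin{pf}
Let $\gamma,\gamma',\gamma''\in\Lambda$ satisfy $\gamma''=\gamma'\gamma$ in $\Lambda_{I(\eta^0)}$, and work near a point over $\eta^0$. Every nearby $\eta$ lies in some $D_j$ with $j\in I(\eta^0)$. By (\ref{eq:equiv}), the points $\hat\gamma'\hat\gamma p$ and $\hat\gamma''p$ have the same $\eta$-coordinates, and
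\[ e_i=z_i(\hat\gamma'\hat\gamma p)-z_i(\hat\gamma''p) \]
vanishes wherever $y_{i+1}=0$.

We claim that $e_i$ is a smooth multiple of $y_{i+1}$. If $i\ge r$, or if $\eta^0_l<0$ for some $l\le i+1$, then $e_i$ vanishes identically near the point. Otherwise, note that $e_i$ is a smooth function of $z$ and of the $\lambda(\eta_l)$. Those $\lambda(\eta_l)$ with $\eta_l^0\ge0$ range over an open subset of a closed orthant, and the others are zero. The function $e_i$ vanishes on the faces $\lambda(\eta_l)=0$ with $l\le i+1$. The claim follows from Hadamard's lemma.

Compose the arrows $(\gamma,p,t)$ and $(\gamma',p',t')$, and read the result in the chart of $\gamma''$. Put $\eta'=\gamma\eta$ and $\eta''=\gamma''\eta$. Since (\ref{eq:hat}) is affine in $z$, and $x_l=z_l-\delta_lz_0$, we get
\[ \kappa_i(\eta'')\,(t_i''-t_i')=e_i+\chi_i\Big(\kappa_it_i+y_i\sum_{l>i}b'_{i,X_l}\,(\kappa_lt_l-\delta_l\kappa_0t_0)\Big), \]
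where the coefficients after $e_i$ are evaluated at $\gamma'$ and $\eta'$.

The ratio $\kappa_i(\eta')/\kappa_i(\eta'')$ is a power of $\mu_i/\mu_{i+1}$. It is therefore smooth, and equals $1$ where $y_{i+1}=0$. The functions $e_i$, $\kappa_l$ and $\delta_l$, for $l>i$, are divisible by a higher power of $y_{i+1}$ than $\kappa_i$. So after division by $\kappa_i$ they are smooth, and they vanish where $y_{i+1}=0$. Thus $t''_i$ is smooth, and where $y_{i+1}=0$ its formula takes the prescribed value $t_i'+\chi_it_i$.

This proves that the multiplication is smooth. The case $\gamma'=1$, $t'=0$ shows that the changes of chart are smooth. Taking $\gamma'=\gamma^{-1}$ and $\gamma''=1$, and solving $t''=0$ for $t'$, shows that inversion is smooth. The source map is visibly a submersion, and hence so is the target map.
\end{pf}

Translation in $\varphi$ acts freely on $\mathcal Q$ by automorphisms. The quotient is a groupoid $\tilde\gm\toto M$, with a homomorphism $\varphi(p')-\varphi(p)$ to $\rr$. This homomorphism restricts to the inclusion on the central subgroup $\zz\subset\Lambda$. So $\gm^0=\tilde\gm/\zz$ maps to $\rr/\zz$ and acts on the circle bundle $P=M\times\rr/\zz$. Up to sign, $c_1(P)$ is the class of the central extension $\tilde\gm\to\gm^0$, which is the pull-back of $\tilde\EE\to\EE$.

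Over $D_j$ the vectors $a_P$ span $\partial_{z_0},\dots,\partial_{z_{j-1}}$. The vertical vector $\sum\delta_i\partial_{z_i}$ is not in this span, because $\delta_j\ne0$. Hence every $\Ii_p$ is zero, and the orbits over $D_j$ have codimension $q-j$. In particular $\gm^0$ is tame.

Finally we make the groupoid Hausdorff by enlarging its discrete isotropy. Choose a countable acyclic group $F$ containing all the groups $\Lambda_I/\zz$ \cite{BDH}. Let $\EE'\subset\EE\times\prod_IF$ consist of the arrows $(\gamma,\eta,(f_I))$ such that $f_I$ is the image of $\gamma$ in $\Lambda_I/\zz$ whenever $I\subset I(\eta)$. This is an open subgroupoid. It is Hausdorff, because $\eta$ and $(f_I)$ determine $\gamma$. Put
\[ \gm=\gm^0\times_\EE\EE' . \]
It has the same Lie algebroid as $\gm^0$, and it acts on $P$ through $\gm^0$. Each $\gm_n\to\EE'_n$ is a fibre bundle with Euclidean fibres. So $\gm$ is Hausdorff and $H^*(B\gm;\rr)=H^*(B\EE';\rr)$.

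\subsection{Non-vanishing}

To finish the proof of Theorem \ref{th:example}, we show that the class of the central extension has nonzero $e$-th power on $\EE'$.

\begin{pf}
We first construct a cocycle on $Y$ with values in $\EE$. For $s\in\Delta^r$ and a small constant $\epsilon>0$, put
\[ \eta_j(s)=\epsilon\Big(\frac1{r+1}-s_{j-1}\Big),\qquad 1\le j\le r . \]
If $s_j=0$ with $j<r$, then $\eta_{j+1}(s)>0$. If $s_r=0$, then some $\eta_j(s)<0$. In either case the corresponding index is not in $I(\eta(s))$. So $I(\eta(s))\subset{\rm supp}\,s$, and $\Delta^r$ is covered by the open sets
\[ O_I=\{s\mid I(\eta(s))\subset I\subset{\rm supp}\,s\}, \]
which do not depend on $\epsilon$.

Over $O_I$ the space $Y$ maps to the compact manifold $\Lambda_I\backslash L_I/V$. So $Y$ has a finite open cover by sets $U$, each lying over some $O_I$ and carrying a lift $g_U:U\to L_I$ of this map with relatively compact image. If $\epsilon$ is small enough, the maps $g_U\,\eta(s):U\to\rr^r$ are all defined. On $U\cap U'$ we have
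\[ g_U=\gamma_{UU'}\,g_{U'}\,v_{UU'}\quad\mbox{in } L_{I\cap I'}, \]
with $\gamma_{UU'}\in\Lambda_{I\cap I'}$ and $v_{UU'}\in V$. The class of $\gamma_{UU'}$ modulo $\zz$ is unique and locally constant. Since $I(\eta(s))\subset I\cap I'$, these data form an $\EE$-valued cocycle. The $v_{UU'}$ modulo $\zz$ are transition functions of $\tilde Y\to Y$. So the obstruction to lifting the cocycle to $\tilde\EE$ is $\pm c$, and $c^e\neq0$ by Lemma \ref{lem:join}.

It remains to lift the cocycle to $\EE'$, after replacing $Y$ by a space with the same homology. We use an acyclic group in the manner of Kan and Thurston \cite{KanT}. Fix $I$. The space $Y$ is covered by the two open sets
\[ Y^1=\{I\subset{\rm supp}\,s\},\qquad Y^2=\{I\not\subset I(\eta(s))\}. \]
On $Y^1$ there is a principal $\Lambda_I/\zz$-bundle, pulled back from $L_I/V$. Let $h:Y^1\to BF$ classify the induced $F$-bundle, and form the double mapping cylinder of
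\[ Y^1\longleftarrow Y^1\cap Y^2\stackrel{({\rm incl},h)}{\longrightarrow}Y^2\times BF . \]
Since $BF$ is acyclic, the Mayer-Vietoris sequence shows that the projection of this cylinder to $Y$ is a homology isomorphism. The cylinder carries an $F$-bundle which agrees with the given one near the preimage of $Y\setminus Y^2$.

Refine the pulled-back cover, and trivialize this $F$-bundle on its members, using the $g_U$ on those which meet the preimage of $Y\setminus Y^2$. The transition functions $f_I$ then equal the image of $\gamma_{UU'}$ wherever $I\subset I(\eta(s))$. Repeat the construction for every $I$, pulling back the open sets at each step. We obtain a homology isomorphism $Y'\to Y$ and an $\EE'$-valued cocycle on $Y'$ which lifts the previous one. It pulls the class of the central extension back to $\pm c$. Hence $c_1(P)^e\neq0$.
\end{pf}

\end{document}
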